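\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\swapnumbers
\newtheoremstyle{newplain}{5pt}{5pt}{\itshape}{}{\scshape}{. ---}{.5em}{}
\newtheoremstyle{newremark}{5pt}{5pt}{\rmfamily}{}{\scshape}{. ---}{.5em}{}
\theoremstyle{newplain}
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{newremark}
\newtheorem{Empty}[Theorem]{}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\calA}{\mathscr{A}}
\newcommand{\calB}{\mathscr{B}}
\newcommand{\calE}{\mathscr{E}}
\newcommand{\calF}{\mathscr{F}}
\newcommand{\calG}{\mathscr{G}}
\newcommand{\calH}{\mathscr{H}}
\newcommand{\calL}{\mathscr{L}}
\newcommand{\calN}{\mathscr{N}}
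\newcommand{\calP}{\mathscr{P}}
\newcommand{\non}{\mathsf{non}(\calN_{\calL^1})}
\newcommand{\cov}{\mathsf{cov}(\calN_{\calL^1})}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}

\begin{document}

\title[Undecidable semilocalizability by projection]{A short proof of undecidable semilocalizability,\\ by projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Pauw proved that $\ZFC$ does not decide whether one dimensional Hausdorff measure on the product of a Cantor set and an interval is semilocalizable.
We give a short proof of his theorem in its full generality.
The only estimate it needs is that an orthogonal projection does not increase length.
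We also give short proofs of his two other examples and of his characterizations of semilocalizability.
Finally, we carry the projection argument over to all complete separable metric spaces of non $\sigma$-finite Hausdorff measure.
\end{abstract}

\maketitle
\tableofcontents

\section{Foreword}

Attempts to represent linear functionals on spaces of functions of bounded variation lead to the dual of $\bL_1$ of a Hausdorff measure, \cite{DEP.98}.
Such a measure is seldom $\sigma$-finite, so that the canonical map
\begin{equation*}
\Upsilon : \bL_\infty(X,\calA,\mu) \to \bL_1(X,\calA,\mu)^* \,, \qquad \Upsilon(g)(f) = \int_X gf \, d\mu \,,
\end{equation*}
may fail to be onto.
\textsc{Th. De Pauw} showed in \cite{DEP.24} that it is onto exactly when every family of measurable sets has a supremum modulo locally null sets, and he called such measure spaces \textit{semilocalizable}.
His main result is that this property can be independent of $\ZFC$ for $\calH^1$ on a compact set whose Hausdorff dimension is only 1.
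The following statement contains all its versions, namely \cite[10.7, 10.8, 11.1]{DEP.24} and the last theorem in the Foreword of that paper.
The vocabulary is recalled in Section \ref{sec.prelim}.

\begin{Theorem*}[De Pauw]
Let $C \subset [0,1]$ be a Cantor set and $C \times [0,1] \subset X \subset \R^2$.
\begin{enumerate}
\item Under the Continuum Hypothesis, $(X,\calA_{\calH^1},\calH^1)$ is semilocalizable.
\item If $\non < \cov$ then it is not. In fact $(X,\calA,\calN)$ is then not localizable, for any $\sigma$-algebra $\calA \supset \calB(X)$ and any $\sigma$-ideal $\calN \subset \calA$ that contains the singletons and whose members lying on a Lipschitz curve are $\calH^1$ null.
\end{enumerate}
\end{Theorem*}

One can take for $\calN$ the $\calH^1$ null, the locally $\calH^1$ null, or the purely unrectifiable members of $\calA$.
The theorem is quoted by \textsc{Ph. Bouafia} and \textsc{Th. De Pauw} in \cite{BOU.DEP.23}, and we know of no proof of it other than the original one.

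Part (1) rests on a classical decomposition, and the substance is in (2).
We keep two ideas from \cite{DEP.24}.
The first is the vertical-horizontal method of \cite{DEP.98}, which De Pauw attributes to \textsc{D.H. Fremlin}: a supremum of the vertical segments must contain almost all of each of them, and almost nothing of any curve that crosses them.
The second is De Pauw's choice of crossing curves, the vertical translates of the graph of $\frac12 f$, where $f$ is the distribution function of a diffuse probability measure $\mu$ on $C$.

In \cite{DEP.24} a point of such a curve is located by its abscissa.
This makes it necessary to compare $\calH^1$ on the curve with the singular measure $\mu$.
The comparison \cite[10.2--10.6]{DEP.24} goes through a weak* approximation of $\mu$, the area formula, two integral geometric inequalities, and an extension from intervals to Borel sets and then to all sets.
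The isomorphism theorem for measures is needed next, to identify the cardinal invariants of $\mu$, and an abstract criterion concludes, \cite[8.2, 8.3]{DEP.24}.

All of this can be dropped if the point is located by its \textit{ordinate}.
Label the vertical segment above $x \in C$ by the number $s = f(x)$, which takes every value in $[0,1]$.
The segment labelled $s$ meets the curve raised by $t/2$ at height
\begin{equation*}
\frac{s+t}{2} \,.
\end{equation*}
This is affine in $s$ and in $t$.
Hence one map, the projection on the vertical axis, turns $\calH^1$ null subsets of the segments \textit{and} of the curves into Lebesgue null sets of parameters.
No comparison of measures remains to be made.
The resulting proof is complete in Sections \ref{sec.prelim} to \ref{sec.main}.
It uses no result of \cite{DEP.24}, and nothing about Hausdorff measures beyond \ref{hausdorff}.

The later sections are complements on which this proof does not depend.
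Sections \ref{sec.unrect} and \ref{sec.dual} give short proofs of the four other theorems announced in the Foreword of \cite{DEP.24}.
In Section \ref{sec.general} we show that a substitute for the projection exists in great generality.
This gives the following, \ref{general}, which appears to be new and answers several questions of \cite{DEP.24}, see \ref{questions}.

\begin{Theorem*}
Assume $\non < \cov$.
Let $X$ be a complete separable metric space and $0<d<\infty$.
Then $(X,\calA_{\calH^d},\calH^d)$ is semilocalizable if and only if it is $\sigma$-finite.
\end{Theorem*}

\section{Preliminaries}
\label{sec.prelim}

\begin{Empty}[Hausdorff measures]
\label{hausdorff}
We write $\calB(X)$ for the Borel subsets of a metric space $X$, and $\calA_\phi$ for the Carath\'eodory measurable sets of an outer measure $\phi$.
Let $\calH^d_{(\delta)}(Z)$ be the infimum of $\sum_i (\diam U_i)^d$ over the countable covers of $Z$ by sets of diameter at most $\delta$, and let $\calH^d = \sup_{\delta>0} \calH^d_{(\delta)}$.
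This outer measure is \textbf{Borel regular}: Borel sets are measurable, and each set lies in a Borel set of the same measure.
On $\R$ the measure $\calH^1$ is Lebesgue outer measure $\calL^1$.
Taking images of covers shows, for an arbitrary set $Z$ and $h : Z \to \R$, that
\begin{equation}
\label{eq.holder}
\calL^1(h(Z)) \leq c \, \calH^d(Z) \quad \text{ if } \quad |h(x)-h(y)| \leq c \dist(x,y)^d \text{ for all } x,y \in Z \,.
\end{equation}
A \textbf{Lipschitz curve} is a Lipschitz image of a compact interval; for the same reason it has finite $\calH^1$ measure.
A \textbf{Cantor set} is a homeomorphic copy of $\{0,1\}^\N$.
It carries a diffuse Borel probability measure, the image of the coin tossing measure.
\end{Empty}

\begin{Empty}[Essential suprema]
\label{esssup}
Let $\calA$ be a $\sigma$-algebra on $X$, $\calN \subset \calA$ a $\sigma$-ideal and $\calE \subset \calA$.
A set $B \in \calA$ is an \textbf{upper bound} of $\calE$ if $E \setminus B \in \calN$ for all $E \in \calE$.
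An upper bound $A$ is an \textbf{essential supremum} if $A \setminus B \in \calN$ for all upper bounds $B$.
Taking $B = X \setminus H$ we see that then
\begin{equation}
\label{eq.cross}
H \cap A \in \calN \quad \text{ whenever } H \in \calA \text{ and } H \cap E \in \calN \text{ for all } E \in \calE \,.
\end{equation}
The triple $(X,\calA,\calN)$ is \textbf{localizable} if every $\calE \subset \calA$ has an essential supremum.

In a measure space $(X,\calA,\mu)$, let $\calA^f$ be the family of measurable sets of finite measure.
A measurable set is \textbf{locally null} if it meets each member of $\calA^f$ in a null set.
In particular, a locally null set of finite measure is null.
The space is \textbf{semilocalizable} if it is localizable for the $\sigma$-ideal of locally null sets.
Essential suprema in a measure space will always refer to this $\sigma$-ideal.
\end{Empty}

\begin{Empty}[Two cardinals]
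\label{cardinals}
The least cardinal of a subset of $[0,1]$ that is not $\calL^1$ null is denoted $\non$.
The least number of $\calL^1$ null sets that cover $[0,1]$ is denoted $\cov$.
If $\ZFC$ is consistent, then so are $\ZFC + \CH$ (\textsc{K. G\"odel}) and $\ZFC + \non < \cov$, see \cite[Chapter 7]{BJ} or \cite[552G, 552H]{FREMLIN}.
A measure space that is semilocalizable in the first theory and not in the second is therefore \textbf{undecidably semilocalizable}.
\end{Empty}

\section{Semilocalizability under the Continuum Hypothesis}
\label{sec.CH}

This section condenses \cite[3.8, 5.3, 5.4]{DEP.24} and contains no new idea.
The decomposition in \ref{CH} is found in \textsc{H. Federer}'s book \cite[2.5.10]{GMT}.

\begin{Lemma}
\label{patch}
Let $\phi$ be an outer measure on $X$ and $\calG \subset \calA_\phi^f$ a disjointed family such that
\begin{enumerate}
\item[$(*)$] each set of finite outer measure is covered, up to a null set, by countably many members of $\calG$.
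\end{enumerate}
Then a set $A \subset X$ is measurable as soon as all the sets $A \cap G$, $G \in \calG$, are measurable, and $(X,\calA_\phi,\phi)$ is semilocalizable.
\end{Lemma}

\begin{proof}
Let $A$ be such a set and $\phi(Z) < \infty$.
Choose a countable union $Y$ of members of $\calG$ with $\phi(Z \setminus Y)=0$.
As $A \cap Y$ is measurable,
\begin{equation*}
\phi(Z) = \phi(Z \cap A \cap Y) + \phi(Z \setminus (A \cap Y)) \geq \phi(Z \cap A) + \phi(Z \setminus A) \,,
\end{equation*}
so $A$ is measurable.

Let $\calE \subset \calA_\phi$.
For $G \in \calG$ choose, among the countable unions of members of $\calE$, a set $U_G$ that maximizes $\phi(G \cap U_G)$; the union of a maximizing sequence will do.
Then $A = \bigcup_{G \in \calG} (G \cap U_G)$ is measurable.
By $(*)$, a measurable set that meets each $G$ in a null set is locally null.
If $E \in \calE$ then $G \cap (E \setminus A) = G \cap (E \setminus U_G)$ is null, by maximality.
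If $B$ is an upper bound of $\calE$ then $G \cap (A \setminus B) = G \cap (U_G \setminus B)$ is a countable union of null sets.
Thus $A$ is an essential supremum of $\calE$.
\end{proof}

\begin{Proposition}[$\ZFC + \CH$]
\label{CH}
If $\phi$ is a Borel regular outer measure on a separable metric space $X$, then $(X,\calA_\phi,\phi)$ is semilocalizable.
\end{Proposition}

\begin{proof}
There are at most $2^{\aleph_0} = \aleph_1$ Borel sets.
List those of finite measure as $(B_\alpha)_{\alpha < \omega_1}$, with repetitions allowed.
The sets $G_\alpha = B_\alpha \setminus \bigcup_{\beta < \alpha} B_\beta$ are Borel and disjoint.
They satisfy $(*)$, because a set of finite outer measure lies in some $B_\alpha$ and $B_\alpha \subset \bigcup_{\beta \leq \alpha} G_\beta$.
\end{proof}

\section{Purely Rectifiable Example}
\label{sec.main}

Call $S \subset [0,1]^2$ a \textbf{0--1 set} if $\{ t \in [0,1] : (s,t) \notin S \}$ is $\calL^1$ null for every $s \in [0,1]$, and $\{ s \in [0,1] : (s,t) \in S \}$ is $\calL^1$ null for every $t \in [0,1]$.
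The next lemma is the set theoretic step of the vertical-horizontal method.
It is well known in the study of strong Fubini theorems, see \textsc{J. Shipman} \cite{SHI.90}.

\begin{Lemma}[$\ZFC + \non < \cov$]
\label{zero.one}
There is no 0--1 set.
\end{Lemma}

\begin{proof}
Suppose $S$ is one, and let $E \subset [0,1]$ be a non null set of cardinal $\non$.
The null sets $\{ t : (s,t) \notin S\}$, $s \in E$, are too few to cover $[0,1]$.
For $t$ outside their union we get $E \subset \{ s : (s,t) \in S \}$, so $E$ is null, a contradiction.
\end{proof}

\begin{Theorem}[$\ZFC + \non < \cov$]
\label{main}
Suppose that
\begin{enumerate}
\item $C \subset [0,1]$ is a Cantor set and $C \times [0,1] \subset X \subset \R^2$;
\item $\calA$ is a $\sigma$-algebra on $X$ containing $\calB(X)$;
\item $\calN \subset \calA$ is a $\sigma$-ideal containing the singletons;
\item every member of $\calN$ that lies on a Lipschitz curve is $\calH^1$ null.
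\end{enumerate}
Then $(X,\calA,\calN)$ is not localizable.
\end{Theorem}

\begin{proof}
Let $f : [0,1] \to [0,1]$ be the distribution function of a diffuse probability measure on $C$.
It is continuous, nondecreasing and onto, and it has the same value at $x$ as at a point of $C$ nearest to $x$.
So for each $s \in [0,1]$ we can pick $x_s \in C$ with $f(x_s)=s$.
For $s,t \in [0,1]$ the compact subsets of $X$
\begin{equation*}
V_s = \{x_s\} \times [0,1] \quad \text{ and } \quad H_t = \left\{ \left( x , \tfrac{f(x)+t}{2} \right) : x \in C \right\}
\end{equation*}
meet in the single point
\begin{equation*}
p(s,t) = \left( x_s , \tfrac{s+t}{2} \right) .
\end{equation*}
Both lie on Lipschitz curves.
Indeed $H_t$ lies on the graph of a continuous nondecreasing function on $[0,1]$, and parametrizing such a graph by the sum of the two coordinates gives a 1-Lipschitz map on a compact interval.

Suppose that $\{ V_s : s \in [0,1]\}$ has an essential supremum $A$.
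Then $V_s \setminus A \in \calN$ for all $s$, and $H_t \cap A \in \calN$ for all $t$ by \eqref{eq.cross}.
These sets are $\calH^1$ null by hypothesis (4), so their images under $\pi(x,y)=y$ are $\calL^1$ null by \eqref{eq.holder}.
Now
\begin{equation*}
p(s,t) \notin A \ \Rightarrow \ t \in 2\pi(V_s \setminus A) - s \,, \qquad\quad
p(s,t) \in A \ \Rightarrow \ s \in 2\pi(H_t \cap A) - t \,.
\end{equation*}
Hence $p^{-1}(A)$ is a 0--1 set, contrary to \ref{zero.one}.
\end{proof}

\begin{Corollary}
\label{main.cor}
For $X$ as in \ref{main}, $(X,\calA_{\calH^1},\calH^1)$ is undecidably semilocalizable.
\end{Corollary}

\begin{proof}
Under $\CH$ apply \ref{CH}.
Under $\non < \cov$ apply \ref{main} to the locally null sets; hypothesis (4) holds because Lipschitz curves have finite $\calH^1$ measure.
\end{proof}

\begin{Empty}
This completes the proof of De Pauw's theorem.
Hypothesis (3)(b) of \cite[10.7]{DEP.24} implies our hypothesis (4), since Lipschitz curves are 1-rectifiable.
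If $C$ has Hausdorff dimension 0 then $C \times [0,1]$ has dimension 1, because a strip of width $\delta \leq 1$ and height 1 is covered by at most $2/\delta$ squares of side $\delta$.
\end{Empty}

\section{Purely Unrectifiable Examples}
\label{sec.unrect}

We now recover \cite[8.5, 9.8]{DEP.24}, with the Cantor function in the role of the projection.
The second example rests, as it does there, on reading a digit in base 4 as two binary digits, but no isomorphism has to be constructed or estimated.

\begin{Empty}[The Cantor function]
\label{cantor}
Let $0<d<1$ and $\rho = 2^{-1/d} < \frac12$.
The self-similar Cantor set $C_d$ consists of the points $x = (1-\rho)\sum_{k \geq 0} \xi_k \rho^k$ with $\xi_k \in \{0,1\}$.
It is covered by $2^n$ intervals of length $\rho^n$, so $\calH^d(C_d) \leq 1$.
The formula $f(x) = \sum_{k \geq 0} \xi_k 2^{-k-1}$ maps $C_d$ onto $[0,1]$.
Two points whose digits first differ at index $n$ are at least $(1-2\rho)\rho^n$ apart, and their images are at most $2^{-n} = \rho^{nd}$ apart.
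By \eqref{eq.holder}, $f$ maps $\calH^d$ null sets to $\calL^1$ null sets.
\end{Empty}

\begin{Theorem}
The measure spaces $(C_d \times C_d,\calA_{\calH^d},\calH^d)$, $0<d<1$, and $([0,1],\calA_{\calH^{1/2}},\calH^{1/2})$ are undecidably semilocalizable.
\end{Theorem}

\begin{proof}
By \ref{CH} and \ref{zero.one} it suffices to derive a 0--1 set from semilocalizability.
For $x,y \in C_d$ let $q(x,y) = (x,y)$ in the first case.
In the second case let $d = \frac12$ and
\begin{equation*}
q(x,y) = \frac{x+2y}{3} = \sum_{k \geq 0} (\xi_k + 2\eta_k) 4^{-k-1} \,,
\end{equation*}
where $\xi_k$ and $\eta_k$ are the digits of $x$ and $y$.
In both cases $q$ is a similarity in each variable, so the compact sets $V_x = q(\{x\} \times C_d)$ and $H_y = q(C_d \times \{y\})$ have finite $\calH^d$ measure.
The set $V_x \cap H_y$ is countable: in the second case, any of its points with only one expansion in base 4 equals $q(x,y)$.
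If $A$ is an essential supremum of the $V_x$, then all the sets $V_x \setminus A$ and $H_y \cap A$ are $\calH^d$ null, by \eqref{eq.cross}.
So are the similar sets $\{ y : q(x,y) \notin A \}$ and $\{ x : q(x,y) \in A \}$, whose images under $f$ are therefore $\calL^1$ null.
Picking $x_s \in C_d$ with $f(x_s)=s$, we conclude that $\{ (s,t) : q(x_s,x_t) \in A \}$ is a 0--1 set.
\end{proof}

\section{Characterizations of Semilocalizable Measure Spaces}
\label{sec.dual}

The two statements below give \cite[4.6, 7.1]{DEP.24}.
They are obtained there from a theorem on gluing measurable functions along their level sets; a similar device appears in related work of \textsc{P. Roselli} and \textsc{M. Willem} \cite{ROS.WIL.25}.
In \ref{riesz} we replace it by the halving argument familiar from Tietze's extension theorem.
The converse uses the same functional as \cite{DEP.24}, and \ref{decomp} is an argument of \textsc{E.J. McShane} \cite{MCS.62} written with binary labels.

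\begin{Proposition}
\label{riesz}
A measure space $(X,\calA,\mu)$ is semilocalizable if and only if $\Upsilon$ is onto.
\end{Proposition}

\begin{proof}
Assume semilocalizability and let $\alpha \in \bL_1^*$, $\|\alpha\| \leq 1$.
For $F \in \calA^f$ the Radon-Nikod\'ym theorem for finite measures gives $h_F : F \to [-1,1]$ such that $\alpha(\ind_Z) = \int_Z h_F \, d\mu$ for all measurable $Z \subset F$.
By uniqueness, $h_F = h_{F'}$ almost everywhere on $F \cap F'$.
Let $P$ be an essential supremum of the sets $\{h_F \geq 0\}$, $F \in \calA^f$.
By \eqref{eq.cross} with $H = \{h_F < 0\}$, the sets $P \cap F$ and $\{h_F \geq 0\}$ differ by a null set.
Thus $g_1 = \ind_P - \frac12$ satisfies $|h_F - g_1| \leq \frac12$ almost everywhere on each $F$.
As simple functions are dense in $\bL_1$, this gives $\|\alpha - \Upsilon(g_1)\| \leq \frac12$.
Repeating with the rescaled remainder, we obtain $g_n$ with $|g_n| \leq 2^{-n}$ and $\|\alpha - \Upsilon(g_1 + \dots + g_n)\| \leq 2^{-n}$.
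Hence $\alpha = \Upsilon(\sum_n g_n)$.

Assume that $\Upsilon$ is onto and let $\calE \subset \calA$.
For $f \in \bL_1$ choose a countable union $U_f$ of members of $\calE$ that maximizes $\int_{U_f} |f| \, d\mu$.
Then $\int_U f \, d\mu$ has the same value $\alpha(f)$ for all such unions $U \supset U_f$.
It follows that $\alpha$ is linear and $\|\alpha\| \leq 1$.
Write $\alpha = \Upsilon(g)$ and let $A = \{g=1\}$.
If $F \in \calA^f$ and $U = U_{\ind_F}$, then $\int_Z g \, d\mu = \mu(Z \cap U)$ for all measurable $Z \subset F$, so $F \cap A$ and $F \cap U$ differ by a null set.
Now $F \cap (E \setminus U)$ is null for each $E \in \calE$, and $F \cap (U \setminus B)$ is null for each upper bound $B$ of $\calE$.
Since $F$ is arbitrary, $A$ is an essential supremum of $\calE$.
\end{proof}

\begin{Empty}
A measure space $(X,\calA,\mu)$ is \textbf{almost decomposable} if some disjointed $\calG \subset \calA^f$ has two properties: a set is measurable as soon as its traces on the members of $\calG$ are, and $\mu(F) = \sum_{G \in \calG} \mu(F \cap G)$ for all $F \in \calA^f$.
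For a Borel regular outer measure these amount to $(*)$.
Indeed the second, applied to a Borel superset of finite measure, gives $(*)$.
Conversely $(*)$ gives the second by countable additivity, and the first by \ref{patch}.
\end{Empty}

\begin{Proposition}
\label{decomp}
Let $\phi$ be a Borel regular outer measure on a separable metric space $X$.
Then $(X,\calA_\phi,\phi)$ is semilocalizable if and only if it is almost decomposable.
\end{Proposition}

\begin{proof}
One direction is \ref{patch}.
For the other, take a maximal family of Borel sets of finite positive measure with pairwise null intersections.
It can be indexed injectively as $(B_i)_{i \in I}$ with $I \subset \{0,1\}^\N$.
Let $A_n$ be an essential supremum of $\{ B_i : i(n)=1 \}$ and put $u(x) = (\ind_{A_n}(x))_{n \in \N}$.
By \eqref{eq.cross}, $u = i$ almost everywhere on $B_i$.
A Borel set of finite measure meets only countably many $B_i$ in positive measure, and by maximality these cover it up to a null set.
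So the disjoint measurable sets $B_i \cap \{u=i\}$ satisfy $(*)$.
\end{proof}

\section{Hausdorff Measures that are not $\sigma$-Finite}
\label{sec.general}

The proof of \ref{main} works however thin $C$ is.
We exploit this by selecting, in a general space, a very tightly clustered Cantor family of disjoint sets of finite measure.
They play the part of the vertical segments, and a common parameter plays the part of the ordinate.

\begin{Empty}
\label{quoted}
In this section $X$ is a complete separable metric space and $0<d<\infty$.
We quote two facts about a Borel set $B \subset X$.
\begin{enumerate}
\item If $\calH^d(B)>0$ then $B$ contains a compact set of finite positive $\calH^d$ measure. This is due to \textsc{J. Howroyd} \cite{HOW.95}, see also \cite[471S]{FREMLIN}.
\item If $\calH^d(B)<\infty$ then $\limsup_{r \to 0^+} r^{-d}\calH^d(B \cap \bB(x,r)) < \infty$ for $\calH^d$ almost every $x \in B$, where $\bB(x,r)$ is the closed ball, \cite[2.10.19(5)]{GMT}.
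\end{enumerate}
Let $\Omega = \{0,1\}^\N$, with coordinatewise addition modulo 2 and the translation invariant coin tossing outer measure $\lambda$.
We write $y|n$ for the first $n$ terms of $y \in \Omega$, and $[u]$ for the set of sequences that begin with the word $u$.
The next lemma is a variant of known measure preserving embeddings of $\Omega$, compare \cite{ACC}.
\end{Empty}

\begin{Lemma}
\label{param}
Let $B \subset X$ be compact with $0 < \calH^d(B) < \infty$.
There exist an integer $M$ and a continuous $\psi : \Omega \to B$ such that
\begin{enumerate}
\item[(a)] $\lambda(\psi^{-1}(U)) \leq M (\diam U)^d$ for every $U \subset X$;
\item[(b)] $\calH^d(\psi([u])) < M 2^{-n}$ for every $n$ and every $u \in \{0,1\}^n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The points $x \in B$ such that $\calH^d(B \cap \bB(x,r)) \leq k r^d$ for all $0<r<1/k$ form a compact set $K$.
By \ref{quoted}(2) it has positive measure if $k$ is large.
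The finite diffuse measure $\mu = \calH^d(K \cap \cdot\,)$ then satisfies $\mu(U) \leq c (\diam U)^d$ for some $c$ and all $U$.
Fix $0 < a < \mu(K)$.

Let $L \subset K$ be compact with $\mu(L) > a2^{-n}$, and let $\varepsilon>0$.
We claim that for all large $m$ the set $L$ contains $2^{m-n}$ disjoint compact sets of diameter less than $\varepsilon$, with measures strictly between $a2^{-m}$ and $2a2^{-m}$.
Choose $a<b<2a$ with $\mu(L) > b2^{-n}$, and partition $L$ into finitely many Borel sets, say $N$, of diameter less than $\varepsilon$.
Cut each into pieces of measure $b2^{-m}$ and one smaller remainder.
There are at least $2^m\mu(L)/b - N$ pieces, which exceeds $2^{m-n}$ for large $m$.
Shrinking them slightly to compact sets proves the claim.

Starting from $K$, the claim yields integers $0<n_1<n_2<\dots$ and, for each $j$, disjoint compact sets $K_v$, $v \in \{0,1\}^{n_j}$, which decrease as $v$ is extended and satisfy
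\begin{equation*}
\diam K_v < 1/j \,, \qquad a2^{-n_j} < \mu(K_v) < 2a2^{-n_j} \,.
\end{equation*}
Define a continuous map by $\{\psi(y)\} = \bigcap_j K_{y|n_j}$.
Counting the $K_v$ that meet $U$ shows that $a\lambda(\psi^{-1}(U))$ is at most the $\mu$ measure of the $1/j$ neighborhood of $U$.
In the limit it is at most $\mu(\overline{U}) \leq c(\diam U)^d$.
Counting the $v$ that extend $u$ shows that $\calH^d(\psi([u])) \leq 2a2^{-n}$.
Take $M > \max\{c/a,2a\}$.
\end{proof}

\begin{Lemma}
\label{grid}
Assume that $\calH^d$ is not $\sigma$-finite on $X$, and let $\pi(s,y)=y$.
There exists a continuous $\Psi : \Omega \times \Omega \to X$ such that
\begin{enumerate}
\item the sets $V_s = \Psi(\{s\} \times \Omega)$, $s \in \Omega$, are pairwise disjoint;
\item each $V_s$, and each $H_t = \{ \Psi(s,s+t) : s \in \Omega \}$, $t \in \Omega$, has finite $\calH^d$ measure;
\item if $\calH^d(Z)=0$ then $\lambda(\pi(\Psi^{-1}(Z)))=0$.
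\end{enumerate}
\end{Lemma}

\begin{proof}
By \ref{quoted}(1) and transfinite recursion, $X$ contains $\aleph_1$ disjoint compact sets of finite positive measure.
By \ref{param} there is an uncountable set $\calF$ of continuous maps $\Omega \to X$, with pairwise disjoint ranges, that satisfy (a) and (b) for the same $M$.
The space $C(\Omega,X)$ is separable for the uniform distance.
After discarding countably many maps we may thus assume that $\calF$ has no isolated point.

By induction on $n \geq 0$ choose distinct $\psi_w \in \calF$, $w \in \{0,1\}^n$, and then $r_n>0$, so that $r_{n+1} \leq r_n/2$ and, for all $w,u \in \{0,1\}^n$,
\begin{enumerate}
\item[(i)] the range of $\psi_w$ is at distance more than $5r_n$ from the other ranges of level $n$;
\item[(ii)] the closed $2r_n$ neighborhood of $\psi_w([u])$ has $\calH^d_{(2^{-n})}$ measure less than $M2^{-n}$;
\item[(iii)] $\psi_{w0}$ and $\psi_{w1}$ are within $r_n$ of $\psi_w$.
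\end{enumerate}
Conditions (i) and (ii) hold for small $r_n$ by compactness; for (ii), use (b) and a cover of $\psi_w([u])$ by open sets.
Condition (iii) can be met since $\psi_w$ is not isolated.

The uniform limit $\Psi(s,y) = \lim_n \psi_{s|n}(y)$ is continuous and lies within $2r_n$ of $\psi_{s|n}(y)$.
By (i),
\begin{equation}
\label{eq.sep}
\dist(\Psi(s,y),\Psi(s',y')) > r_n \quad \text{ whenever } s|n \neq s'|n \,,
\end{equation}
which gives the first conclusion.
Each of the sets $\{s\} \times \Omega$ and $\{(s,s+t) : s \in \Omega\}$ is covered by $2^n$ rectangles $[w] \times [u]$ with $w,u \in \{0,1\}^n$.
By (ii) its image has $\calH^d_{(2^{-n})}$ measure at most $M$ for every $n$, which gives the second.

Let $U \subset X$ and $\diam U \leq \delta$, where $0 < \delta \leq r_0$, and choose $n$ with $r_{n+1} < \delta \leq r_n$.
By \eqref{eq.sep} all $(s,y) \in \Psi^{-1}(U)$ share the same word $w = s|n$.
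For each of them, $\psi_{w0}(y)$ or $\psi_{w1}(y)$ lies in the closed $2r_{n+1}$ neighborhood of $U$, whose diameter is at most $5\delta$.
So (a) gives $\lambda(\pi(\Psi^{-1}(U))) \leq 2M(5\delta)^d$.
Summing over covers of $Z$ gives the third conclusion.
\end{proof}

\begin{Theorem}
\label{general}
Let $X$ be a complete separable metric space and $0<d<\infty$.
\begin{enumerate}
\item If $\non<\cov$, then $(X,\calA_{\calH^d},\calH^d)$ is semilocalizable if and only if it is $\sigma$-finite.
\item In $\ZFC$, if $(X,\calB(X),\calH^d)$ is semilocalizable then it is $\sigma$-finite.
\end{enumerate}
\end{Theorem}

\begin{proof}
In the $\sigma$-finite case, \ref{patch} applies to a countable partition of $X$.
Otherwise take $\Psi$ from \ref{grid} and suppose that the compact sets $V_s$ have an essential supremum $A$, in either $\sigma$-algebra.
Since $V_s \cap H_t = \{\Psi(s,s+t)\}$, all the sets $V_s \setminus A$ and $H_t \cap A$ are locally null by \eqref{eq.cross}, hence null.
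Let $S = \{ (s,t) : \Psi(s,s+t) \in A \}$.
Then
\begin{equation*}
(s,t) \notin S \Rightarrow s+t \in \pi(\Psi^{-1}(V_s \setminus A)) \,, \qquad (s,t) \in S \Rightarrow s+t \in \pi(\Psi^{-1}(H_t \cap A)) \,.
\end{equation*}
So $\{t : (s,t) \notin S\}$ and $\{s : (s,t) \in S\}$ are always $\lambda$ null.
Binary expansion $[0,1] \to \Omega$ is measure preserving, and pulling $S$ back by it in each variable gives a 0--1 set.
In the first case this contradicts \ref{zero.one}.
In the second case $S$ is Borel, which contradicts Fubini's theorem.
\end{proof}

\section{Concluding Remarks and Open Questions}

\begin{Empty}
We did not need the estimate $\calH^1(F(Z)) \geq \bar{\mu}(Z)/\sqrt{2}$ of \cite[10.6]{DEP.24}, in which $F(x) = (x,f(x))$, $f$ is the distribution function of $\mu$, and $\bar\mu$ is the associated outer measure.
The projection also proves it, with a better constant.
Since $f$ carries $\mu$ to Lebesgue measure, $\calH^1(F(Z)) \geq \calL^1(f(Z)) \geq \bar{\mu}(Z)$ for every $Z \subset [0,1]$.
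\end{Empty}

\begin{Empty}
\label{questions}
Theorem \ref{general} bears on the questions in \cite[Section 11]{DEP.24}.
Its second part settles (Q1) there: in $\ZFC$, the measure $\calH^1$ on the Borel subsets of $C \times [0,2]$ is not semilocalizable.
(Under $\CH$, a dichotomy of this kind for Borel measures is in \cite{BOU.DEP.23}.)
Its first part, together with \ref{CH}, answers (Q6): $([0,1],\calA_{\calH^d},\calH^d)$ is undecidably semilocalizable for every $0<d<1$.
It likewise gives a positive answer to (Q3) for all sets of non $\sigma$-finite $\calH^1$ measure.
The set in (Q4) is one of these, since its natural probability measure gives mass $o(\diam U)$ to small sets $U$ and so vanishes on sets of finite $\calH^1$ measure.
\end{Empty}

\begin{Empty}
The inequality $\non<\cov$ was used only to exclude 0--1 sets.
We leave open whether they are the only obstruction.
\begin{enumerate}
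\item[(Q)] \textit{If a 0--1 set exists, must $(\R^2,\calA_{\calH^1},\calH^1)$ be semilocalizable?}
\end{enumerate}
\end{Empty}

\end{document}
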